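\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=28mm,bottom=28mm,left=28mm]{geometry}
\usepackage{amsmath,amssymb,array,hyperref}

\renewcommand{\a}{\alpha}
\renewcommand{\l}{\lambda}
\renewcommand{\O}{\Omega}
\newcommand{\s}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Extremely primitive affine groups]{Extremely primitive affine groups \\ and unstable vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A non-regular finite primitive permutation group is extremely primitive if a point stabiliser is primitive on all of its nontrivial orbits. The classification of these groups was finished by Burness and Lee, who used results on regular orbits to remove an appeal to Wall's conjecture from the affine case. We give a simpler proof of this last step. For groups of Lie type in the defining characteristic, Kempf's instability theorem shows that an unstable vector with a maximal stabiliser is conjugate to a highest weight vector. One such vector is enough to exclude every module but the natural one, for all types of rank at least five. For the other simple groups, a short counting argument leaves only the fully deleted permutation modules and an explicit list of small groups, whose maximal subgroups are known.
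\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G \leqs {\rm Sym}(\O)$ be a finite primitive group and suppose that the stabiliser $H$ of a point $\a$ is nontrivial. One calls $G$ \emph{extremely primitive} if $H_{\beta}$ is a maximal subgroup of $H$ for every point $\beta \ne \a$. Every $2$-primitive group has this property, and the study of the simply primitive examples goes back to Manning \cite{Manning}.

Mann, Praeger and Seress \cite{MPS} showed that such a group is almost simple or affine, and the almost simple examples were found by Burness, Praeger, Seress and Thomas \cite{BPS,BPS2,BT1}. For affine groups $G = V{:}H$, the problem is reduced in \cite{MPS} to the case where $V = \mathbb{F}_2^d$ and $H$ is almost simple. This case is settled in \cite{MPS} and \cite{BT2} provided that $H$ has fewer than $|H|$ maximal subgroups, as Wall's conjecture predicts for almost simple groups. Burness and Lee \cite{BL} removed this proviso and so obtained the following result. Our purpose is to give a simpler proof of their step.

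\begin{theorem}\label{t:main}
A finite primitive permutation group $G$ with point stabiliser $H$ is extremely primitive precisely in the following cases.
\begin{itemize}
\item[{\rm (i)}] $G$ is almost simple and $(G,H)$ appears in \cite[Table 1]{BT1}.
\item[{\rm (ii)}] $G = V{:}H$ is affine, where $V = \mathbb{F}_p^d$ for a prime $p$, and $H$ is one of these groups:
\begin{itemize}
\item[{\rm (a)}] $H = Z_r{:}Z_e \leqs {\rm \Gamma L}_1(p^d)$, where $r = |H \cap {\rm GL}_1(p^d)|$ is a primitive prime divisor of $p^d-1$, and either $e=1$, or $e$ is a prime divisor of $d$ and $r = (p^d-1)/(p^{d/e}-1)$.
\item[{\rm (b)}] $p=2$ and $H$ is ${\rm L}_d(2)$ $(d \geqs 3)$ or ${\rm Sp}_d(2)$ $(d \geqs 4)$.
\item[{\rm (c)}] $p=2$ and $H$ is ${\rm Alt}_6$ or ${\rm Alt}_7$ with $d=4$, or ${\rm U}_3(3)$ or ${\rm U}_3(3).2$ with $d=6$.
\item[{\rm (d)}] $p=2$ and $H$ is ${\rm Alt}_n$ or ${\rm Sym}_n$ with $n \geqs 5$ and $d = n-(2,n)$, or $H$ is $\O_d^{\pm}(2)$ or ${\rm O}_d^{\pm}(2)$ with $d \geqs 6$, or $(d,H)$ is one of
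\[
\begin{array}{lllll}
(8,{\rm L}_2(17)) & (8,{\rm Sp}_6(2)) & (10,{\rm M}_{12}) & (10,{\rm M}_{22}) & (10,{\rm M}_{22}.2) \\
(11,{\rm M}_{23}) & (11,{\rm M}_{24}) & (22,{\rm Co}_3) & (24,{\rm Co}_1). &
\end{array}
\]
\end{itemize}
\end{itemize}
\end{theorem}

In (b)--(d), the modules are those of the examples in \cite{MPS}. In particular, the alternating and symmetric groups in (d) act on the fully deleted permutation module. The statement is \cite[Theorem 1]{BL} as amended by Lee and Verret \cite{LV}: they supplied a condition missing from (a), and their list also corrects a misprint in the even degrees $n$ in (d).

Let $H_0$ be the socle of the almost simple group $H \leqs {\rm GL}_d(2)$. The strategy of \cite{BL} is to find a regular orbit on $V$. This requires the classifications of regular orbits for alternating and sporadic groups (Fawcett et al.), and for cross-characteristic modules and linear groups (Lee). The remaining classical groups are treated family by family, using generation by conjugates, lists of low-dimensional modules, fixed space bounds of Guralnick and Lawther, calculations with spin modules, and {\sc Magma}. We start from the same results of \cite{MPS} and \cite{BT2}, and replace all of this by two observations.

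\begin{itemize}
\item[{\rm (I)}] If $G$ is extremely primitive, then $|V|<|H_0|^5$ (Lemma \ref{l:count}).
\item[{\rm (II)}] If in addition $H_0$ is of Lie type over $\mathbb{F}_2$, of untwisted rank at least $5$, then every unstable vector in $V$ is conjugate to a highest weight vector (Lemma \ref{l:unstable}).
\end{itemize}

The first is a variant of the count in \cite[Lemma 4.1]{MPS}, in which a generation theorem of Burness, Liebeck and Shalev \cite{BLS} gives a bound valid for every $H_0$. As in \cite{MPS}, we then compare it with the classical lower bounds on degrees of representations.

The second is the main point. Kempf \cite{Kempf} attaches a canonical parabolic subgroup to an unstable vector, so a maximal stabiliser of such a vector has to be parabolic. Applying this to a sum of two extremal weight vectors, we can read off from the Dynkin diagram that $V$ is a natural module. Classical and exceptional groups, twisted or not, are treated together, and no module dimensions are needed. In rank at least $5$ this also replaces the analysis of alternating squares and adjoint modules in \cite[Lemmas 4.5 and 4.6]{MPS}, and the case analysis in \cite{BT2}. The closest earlier argument is in \cite[Section 4]{BT2}, where several modules for exceptional groups are excluded by looking up the stabilisers of particular unstable vectors. Kempf's theorem has been applied to maximal subgroups of finite groups before, in a different way, by Liebeck, Martin and Shalev \cite{LMS}.

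What remains is an explicit finite list of socles. Here, as in \cite{BL}, we check Wall's bound directly, and published tables suffice for this. We make no new machine computations, although some of the results we quote rely on them. From \cite{BT2} we only need the cases with socle ${\rm PSp}_4(9)$, ${\rm L}_5(2)$, ${\rm Sp}_8(2)$ or $\O_8^{\pm}(2)$.

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

By \cite[Theorems 1.1--1.3]{MPS}, \cite[Theorem 1.1]{LV} and \cite[Theorem 2]{BT1}, the groups listed in Theorem \ref{t:main} are extremely primitive, and any further example is a simply primitive affine group with $p=2$ and $H$ almost simple. So from now on $G = V{:}H$ is simply primitive, $V = \mathbb{F}_2^d$, the group $H \leqs {\rm GL}(V)$ is irreducible and almost simple with socle $H_0$, and
\begin{equation}\label{e:max}
\mbox{$H_v$ is a maximal subgroup of $H$ for all $0 \ne v \in V$.}
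\end{equation}
We must show that $G$ is listed in Theorem \ref{t:main}. Write $\mathcal{M}(H)$ for the set of maximal subgroups of $H$. We use the following earlier results, which are also the starting point of \cite{BL}.

\begin{thm}\label{t:known}
Under these hypotheses, the following hold.
\begin{itemize}
\item[{\rm (i)}] $H_0$ is irreducible on $V$.
\item[{\rm (ii)}] If $H_0 \not\cong {\rm Alt}_5$ is of Lie type in characteristic $2$, then it is defined over $\mathbb{F}_2$ and is absolutely irreducible on $V$.
\item[{\rm (iii)}] If $|\mathcal{M}(H)|<|H|$, then $G$ is listed in Theorem \ref{t:main}.
\end{itemize}
\end{thm}

\begin{proof}
See \cite[Lemma 3.2]{MPS} for (i) and \cite[Lemmas 3.6, 4.3 and 4.4]{MPS} for (ii). Under the hypothesis of (iii), \cite[Theorem 4.8]{MPS} leaves only the additional candidates in \cite[Table 2]{MPS}, and these are excluded by \cite[Theorem 1]{BT2}.
\end{proof}

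Let $\mathcal{S}$ be the finite set consisting of the following simple groups:
\begin{itemize}
\item ${\rm Alt}_n$ with $n<128$, and the sporadic groups other than the Monster;
\item the groups of Lie type over $\mathbb{F}_2$ of untwisted rank at most $4$, including ${\rm Sp}_4(2)'$, $G_2(2)'$ and ${}^2F_4(2)'$;
\item the groups in the last column of Table \ref{tab:odd}, and ${}^2G_2(3)' \cong {\rm L}_2(8)$.
\end{itemize}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.15}
\[
\begin{array}{llll} \hline
H_0 & b & N & \mbox{Members of $\mathcal{S}$} \\ \hline
{\rm L}_2(q) & (q-1)/2 & 3 & q<240 \\
{\rm L}_n(q),\, {\rm U}_n(q),\; n \geqs 3 & (q^n-q)/(q+1) & n^2-1 & n=3,\, q \leqs 11; \;\; n=4,\, q \leqs 5; \\
 & & & n \in \{5,6\},\, q=3 \\
{\rm PSp}_{2m}(q),\; m \geqs 2 & (q^m-1)/2 & 2m^2+m & m=2,\, q \leqs 19; \;\; m=3,\, q \leqs 7; \\
 & & & m=4,\, q \leqs 5; \;\; m \in \{5,6\},\, q=3 \\
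\O_{2m+1}(q),\; m \geqs 3 & q^{m-1}(q^{m-1}-1) & 2m^2+m & m=q=3 \\
{\rm P\O}_{2m}^{\pm}(q),\; m \geqs 4 & (q^{m-1}+1)(q^{m-2}-1) & 2m^2-m & \mbox{none} \\
{}^2G_2(q),\; q \geqs 27 & q(q-1) & 7 & \mbox{none} \\
G_2(q) & q(q^2-1) & 14 & q \leqs 5 \\
{}^3D_4(q) & q^3(q^2-1) & 28 & q=3 \\
\mbox{types } F_4, E_6, {}^2E_6, E_7, E_8 & q^6(q^2-1) & 248 & \mbox{none} \\ \hline
\end{array}
\]
\caption{The simple groups of Lie type over $\mathbb{F}_q$, $q$ odd}
\label{tab:odd}
\end{table}

\begin{prop}\label{p:small}
If $H_0 \in \mathcal{S}$, then $G$ is listed in Theorem \ref{t:main}.
\end{prop}

\begin{proof}
Let $c$ be the number of conjugacy classes of maximal subgroups of $H$, and let $s$ be the least order of a maximal subgroup. Then $|\mathcal{M}(H)| \leqs c|H|/s$, so by Theorem \ref{t:known}(iii) it is enough to see that $c<s$.

Suppose that $H_0 = {\rm Alt}_n$ with $7 \leqs n<128$. There are at most $n-2$ classes of intransitive or imprimitive maximal subgroups. A primitive maximal subgroup other than $H_0$ is the normaliser of its socle. The tables of primitive groups \cite{RD} give at most $n/2$ possible socles up to conjugacy in ${\rm Sym}_n$, and so at most $n$ classes in $H$. Allowing for $H_0$ itself, we get $c<2n$. On the other hand $s \geqs 2n$, since no maximal subgroup is regular and the intransitive ones have order at least $\lfloor n/2 \rfloor!\,\lceil n/2 \rceil!/2$.

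For the other groups the maximal subgroups are tabulated. See \cite[Chapter 8]{BHR} for the classical groups (all of dimension at most $12$) and for $G_2(q)$ and ${}^3D_4(q)$, see \cite{NW} for $F_4(2)$, and see \cite{Atlas,Wil} for the Tits group and the sporadic groups. The tables give the following crude bounds:
\[
\begin{array}{lll}
H_0 = {\rm Alt}_5: & c \leqs 4, & s \geqs 6; \\
H_0 = {\rm L}_3(3) \mbox{ or } {\rm L}_2(q),\ q \geqs 7: & c \leqs 11, & s \geqs 12; \\
\mbox{all remaining cases}: & c \leqs 40, & s \geqs 42.
\end{array}
\]
Here ${\rm Alt}_6$ is viewed as ${\rm L}_2(9)$. Thus $c<s$ throughout.
\end{proof}

For the next lemma we need two general facts about a core-free maximal subgroup $M$ of an almost simple group with socle $H_0$. The group $M \cap H_0$ is nontrivial \cite{LPS}, and it can be generated by four elements \cite[Theorem 2]{BLS}.

\begin{lem}\label{l:count}
We have $|V|<|H_0|^5$.
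\end{lem}

\begin{proof}
Let $M$ be the stabiliser in $H$ of a nonzero vector. Then $M$ is maximal and does not contain $H_0$, so $1<M \cap H_0<H_0$ and $M = N_H(M \cap H_0)$. Hence $M$ is determined by four elements of $H_0$, and there are at most $|H_0|^4$ such subgroups $M$. Their fixed spaces cover $V$, so it suffices to prove that $|C_V(M)|<|H_0|$.

Every vector is fixed by a nontrivial element of $H_0$, so $|C_V(x)|>|V|/|H_0|$ for some $1 \ne x \in H_0$. The conjugates of $x$ generate $H_0$, so we can choose $x \notin M$. Then $\la M,x \ra = H$ and $C_V(M) \cap C_V(x) = 0$, which gives $|C_V(M)| \leqs |V|/|C_V(x)|<|H_0|$.
\end{proof}

Let $K$ be the algebraic closure of $\mathbb{F}_2$ and set $\bar{V} = V \otimes K$.

\begin{prop}\label{p:alt}
If $H_0$ is alternating or sporadic, then $G$ is listed in Theorem \ref{t:main}.
\end{prop}

\begin{proof}
We may assume that $H_0 \notin \mathcal{S}$. The Monster has order less than $2^{180}$ and no faithful representation of degree less than $196882$ (see \cite{Jansen}), so Lemma \ref{l:count} excludes it. This leaves $H_0 = {\rm Alt}_n$ with $n \geqs 128$. Since $n!<(n/2)^n$, the lemma gives
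\[
d<5n\log_2(n/2)<n(n-5)/4.
\]
By James \cite[Theorem 7]{James} and Clifford's theorem, for $n \geqs 15$ the only nontrivial irreducible $K{\rm Alt}_n$-module of dimension less than $n(n-5)/4$ is the fully deleted permutation module. This is realised over $\mathbb{F}_2$, and $H_0$ is irreducible on $V$, so $G$ is as in part (ii)(d).
\end{proof}

\begin{prop}\label{p:odd}
If $H_0$ is of Lie type in odd characteristic, then $G$ is listed in Theorem \ref{t:main}.
\end{prop}

\begin{proof}
Suppose that $H_0 \notin \mathcal{S}$ and take $b$ and $N$ from Table \ref{tab:odd}, so $|H_0|<q^N$. The bounds of Landazuri and Seitz \cite{LS} (see also \cite[Table 5.3.A]{KL}) give $d \geqs b$, since their exceptions in odd characteristic, namely ${\rm L}_2(9)$, ${\rm U}_4(3)$, $\O_7(3)$ and $G_2(3)$, belong to $\mathcal{S}$. Lemma \ref{l:count} now yields $b<5N\log_2 q$. Every solution of this inequality appears in the last column of the table, a contradiction. So Proposition \ref{p:small} applies.
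\end{proof}

By Theorem \ref{t:known}(ii) and Proposition \ref{p:small}, we may now assume that $H_0$ is of Lie type over $\mathbb{F}_2$, of untwisted rank $\ell \geqs 5$, and that it is irreducible on $\bar{V}$. Write $H_0 = X_{\s}/Z(X_{\s})$, where $X$ is a simply connected simple algebraic group over $K$ of type $A_{\ell}$, $C_{\ell}$, $D_{\ell}$ or $E_{\ell}$. Here $\s = \varphi\gamma = \gamma\varphi$, where $\varphi$ is the standard Frobenius map over $\mathbb{F}_2$ and $\gamma$ is a graph automorphism of order $1$ or $2$. Let $T$ and $B = UT$ be the standard maximal torus and Borel subgroup, and let $\mathcal{W}$ be the Weyl group. We use Bourbaki's numbering for the simple roots $\a_i$ and fundamental weights $\l_i$. The \emph{support} of a weight $\sum_i c_i\l_i$ is the set of nodes $i$ with $c_i \ne 0$, and the weight is \emph{restricted} if each $c_i$ is $0$ or $1$.

By Steinberg's theorem \cite{St}, the irreducible $X$-modules with restricted highest weight remain irreducible for $X_{\s}$, and they give each irreducible $KX_{\s}$-module exactly once. On each of them, the fixed space of the Sylow $2$-subgroup $U_{\s}$ is the highest weight line (see \cite[Section 2.8]{GLS}). So the action of $X_{\s}$ on $\bar{V}$ extends to a representation $\rho: X \to {\rm GL}(\bar{V})$ with restricted highest weight $\l \ne 0$. Put $\bar{H} = \rho(X)$ and define the semilinear bijection $F$ of $\bar{V}$ by $F(v \otimes t) = v \otimes t^2$. Note that $F$ commutes with $H$.

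\begin{lem}\label{l:normal}
The group $H$ normalises $\bar{H}$, the weight $\l$ is $\gamma$-invariant, and $F\rho(x)F^{-1} = \rho(\s(x))$ for all $x \in X$.
\end{lem}

\begin{proof}
Two restricted irreducible representations $X \to {\rm GL}(\bar{V})$ that agree on $X_{\s}$ are equal: they are equivalent by Steinberg's theorem, and an intertwiner is scalar by Schur's lemma.

Let $h \in H$. As $H_0$ is defined over the prime field and $\ell \geqs 5$, the automorphism of $H_0$ induced by $h$ comes from an algebraic automorphism $\theta$ of $X$ preserving $X_{\s}$ (see \cite[Theorem 2.5.1]{GLS}, noting that $\varphi$ acts on $X_{\s}$ as $\gamma$). The representations $\rho\theta$ and $x \mapsto h\rho(x)h^{-1}$ agree on $X_{\s}$. So they are equal, and $h$ normalises $\bar{H}$.

Similarly, $x \mapsto F\rho(\varphi^{-1}(x))F^{-1}$ is a rational representation with highest weight $\l$, being a Galois conjugate of $\rho$. It agrees with $\rho\gamma$ on $X_{\s}$, so it equals $\rho\gamma$. This gives the other two assertions.
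\end{proof}

A cocharacter $\tau$ of $\bar{H}$ defines a grading $\bar{V} = \bigoplus_i \bar{V}_i$, where $\tau(t)$ acts on $\bar{V}_i$ as $t^i$. The stabiliser in $\bar{H}$ of the flag of subspaces $\bigoplus_{j \geqs i}\bar{V}_j$ is a parabolic subgroup $P(\tau)$. Set $\|\tau\|^2 = \sum_i i^2\dim \bar{V}_i$. This is invariant under conjugation, and it is a positive definite integral quadratic form on the cocharacters of each maximal torus. For $0 \ne u \in \bar{V}$, let $m(u,\tau)$ be the least $i$ such that $u$ has a nonzero component in $\bar{V}_i$. The vector $u$ is \emph{unstable} if $m(u,\tau)>0$ for some $\tau$. The following is a special case of \cite[Theorem 3.4]{Kempf}.

\begin{thm}[Kempf]\label{t:kempf}
If $0 \ne u \in \bar{V}$ is unstable, then $m(u,\tau)/\|\tau\|$ attains a maximum on the nontrivial cocharacters $\tau$ of $\bar{H}$. All cocharacters $\tau$ attaining it define the same parabolic subgroup $P(\tau)$.
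\end{thm}

\begin{lem}\label{l:unstable}
If $0 \ne u \in V$ is unstable, then $u$ is $H_0$-conjugate to a highest weight vector.
\end{lem}

\begin{proof}
Let $P$ be the parabolic subgroup given by Theorem \ref{t:kempf}, and let $g$ be either $F$ or an element of $H_u$. Then $g$ fixes $u$, and it normalises $\bar{H}$ by Lemma \ref{l:normal}. So if $\bigoplus_i \bar{V}_i$ is the grading of a cocharacter of $\bar{H}$, then $\bigoplus_i g\bar{V}_i$ is the grading of another, with the same values of $m(u,\cdot)$ and $\|\cdot\|$. By the uniqueness of $P$, it follows that $g$ normalises $P$.

Taking $g=F$, we see that the parabolic subgroup $\rho^{-1}(P)$ is $\s$-stable. By the Lang--Steinberg theorem it contains a $\s$-stable Borel subgroup, so $P_0 = P \cap H_0$ contains a Sylow $2$-subgroup of $H_0$. Also $P_0 \ne H_0$, because $P$ is reducible on $\bar{V}$. Therefore
\[
H_u \leqs N_H(P_0)<H,
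\]
and \eqref{e:max} forces $H_u = N_H(P_0)$. In particular, $u$ is fixed by an $H_0$-conjugate of $\rho(U_{\s})$. The fixed space of $\rho(U_{\s})$ is the highest weight line, so the lemma follows.
\end{proof}

The proof of the next lemma is the usual argument for finding the $T$-stable curves in a flag variety. Let $\mathcal{W}_{\s}$ be the group of $\gamma$-invariant elements of $\mathcal{W}$.

\begin{lem}\label{l:root}
If $\mu,\nu \in \mathcal{W}_{\s}\l$ and $\mu \ne \pm\nu$, then $\mu-\nu$ is a rational multiple of a root.
\end{lem}

\begin{proof}
The highest weight line is $C_V(U_{\s}) \otimes K$, and each element of $\mathcal{W}_{\s}$ has a representative in $X_{\s}$. So $V$ contains nonzero vectors $v_{\mu}$ and $v_{\nu}$ of weights $\mu$ and $\nu$. Put $u = v_{\mu}+v_{\nu}$. As $\mu$ and $\nu$ have equal length and are not opposite, both have positive inner product with $\mu+\nu$. Hence some cocharacter of $T$ pairs positively with both, and $u$ is unstable. By Lemma \ref{l:unstable}, the stabiliser $Q$ in $X$ of the line $Ku$ contains a Borel subgroup.

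The torus $S = \ker(\mu-\nu)^{\circ} \leqs T$ stabilises $Ku$, so it lies in a maximal torus $T'$ of $X$ contained in $Q$. If $\mu-\nu$ is not a multiple of a root, then no root is trivial on $S$, so $C_X(S) = T$ and hence $T'=T$. But $T$ does not stabilise $Ku$, since $\mu \ne \nu$.
\end{proof}

\begin{prop}\label{p:even}
If $H_0$ is of Lie type over $\mathbb{F}_2$, of untwisted rank $\ell \geqs 5$, then $G$ is listed in Theorem \ref{t:main}.
\end{prop}

\begin{proof}
A nonzero dominant weight that is a multiple of a root has the same support as a dominant root. The dominant roots, and the diagrams left on deleting their supports from the Dynkin diagram, are as follows (where $D_3 = A_3$).
\[
\begin{array}{l|ccccccc}
X & A_{\ell} & C_{\ell} & C_{\ell} & D_{\ell} & E_6 & E_7 & E_8 \\ \hline
\mbox{root} & \l_1+\l_{\ell} & 2\l_1 & \l_2 & \l_2 & \l_2 & \l_1 & \l_8 \\
\mbox{diagram left} & A_{\ell-2} & C_{\ell-1} & A_1C_{\ell-2} & A_1D_{\ell-2} & A_5 & D_6 & E_7
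\end{array}
\]
Let $w_0 \in \mathcal{W}_{\s}$ be the longest element of $\mathcal{W}$ and set $\l^* = -w_0\l$.

First suppose that $\l^* \ne \l$. By Lemma \ref{l:root}, the dominant weight $\l-w_0\l = \l+\l^*$ is a multiple of a root. Its support is the union of the supports of $\l$ and $\l^*$, which are distinct sets of the same size. So $X = A_{\ell}$ and $\{\l,\l^*\} = \{\l_1,\l_{\ell}\}$. Since $\l$ is $\gamma$-invariant, we have $\gamma=1$. Thus $d = \ell+1$ and $H = {\rm L}_d(2)$.

Now suppose that $\l^* = \l$. Let $J$ be any $\gamma$-orbit in the support of $\l$, so $|J| \leqs 2$, and let $w_J \in \mathcal{W}_{\s}$ be the longest element of the corresponding parabolic subgroup of $\mathcal{W}$. Then
\[
\delta = w_J\l-w_0\l = 2\l-a\sum_{j \in J}\a_j,
\]
where $a=2$ if $J$ consists of two adjacent nodes, and $a=1$ otherwise. The coefficient of $\l_i$ in $\delta$ is zero if $i \in J$, positive if $i \notin J$ is adjacent to a node of $J$, and non-negative for every other $i$. So $\delta$ is dominant and nonzero, and $J$ is a union of connected components of the diagram left on deleting the support of $\delta$. Since $w_J\l \ne \l = -w_0\l$, Lemma \ref{l:root} shows that $\delta$ is a multiple of a root.

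As $\ell \geqs 5$, the only component in the table with at most two nodes is the node $1$ in types $C_{\ell}$ and $D_{\ell}$. Hence $X$ has one of these types and $J = \{1\}$. As $J$ was arbitrary, $\l = \l_1$. So $V$ is the natural module for $H_0 = {\rm Sp}_d(2)$ or $\O_d^{\pm}(2)$, and $H$ is ${\rm Sp}_d(2)$, $\O_d^{\pm}(2)$ or ${\rm O}_d^{\pm}(2)$.
\end{proof}

Theorem \ref{t:main} now follows from Theorem \ref{t:known}(ii) and Propositions \ref{p:small}, \ref{p:alt}, \ref{p:odd} and \ref{p:even}.

\end{document}
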